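\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title[Counting embedded surfaces in Bianchi orbifolds]{Counting closed embedded totally geodesic surfaces in Bianchi orbifolds: a short proof}
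\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jung and Reid that, for large $d$, the number of closed embedded totally geodesic surfaces in $\mathbb{H}^3/\PSL(2,\cO_d)$ lies between $cd$ and $O_\epsilon(d^{1+\epsilon})$, and is $O(d)$ for primes $d\equiv 3\pmod 4$. The proof uses no classification of Fuchsian subgroups, no extended Bianchi group, and no character sum estimate beyond P\'olya--Vinogradov. The original theorem also lists $63$ values of $d$ said to admit no such surface, a list which Lowry-Duda and Zubrilina have shown to be too long. We settle all $63$ cases by hand.
\end{abstract}

\maketitle

\section{Introduction}

Let $d$ be a positive square-free integer, and let $\cO=\cO_d$ be the maximal order of $K=\Q(\sqrt{-d})$. The Bianchi group $\Gamma_d=\PSL(2,\cO)$ acts on $\mathbb{H}^3$ with quotient the Bianchi orbifold $\Omega_d$. As in \cite{JR}, a \emph{surface} is allowed to be a $2$-orbifold, orientable or not. A totally geodesic surface in $\Omega_d$ is \emph{embedded} if the distinct planes lying over it in $\mathbb{H}^3$ are disjoint. Write $\cN(d)$ for the number of closed embedded totally geodesic surfaces in $\Omega_d$.

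The growth of $\cN(d)$ was determined, up to a factor $d^\epsilon$, by Jung and Reid \cite[Theorem 1.1]{JR}. The purpose of this paper is to give a simpler proof of their theorem, in the following form. Their set $\cE_1$ of $63$ integers, and its subset $\cE_0$ of $34$ integers, are listed in the appendix.

\begin{theorem}\label{main}
The function $\cN$ has the following properties.
\begin{enumerate}
\item There is a constant $c>0$ such that $\cN(d)\geq cd$ for all sufficiently large $d$.
\item $\cN(d)\ll_\epsilon d^{1+\epsilon}$ for every $\epsilon>0$.
\item If $d\equiv 3\pmod 4$ is prime, then $\cN(d)\leq 4d$. Thus the order of magnitude in \textup{(1)} is attained for infinitely many $d$.
\item For $d\in\cE_1$, we have $\cN(d)=0$ if and only if $d\in\cE_0$.
\end{enumerate}
\end{theorem}

Parts (1)--(3) are the counting assertions of \cite{JR} at full strength. Part (4) differs from the statement there, which is that $\cN(d)=0$ for \emph{every} $d\in\cE_1$. That statement is false, already for $d=10$, as follows from the work of Lowry-Duda and Zubrilina \cite{LZ}. We prove it for each $d$ for which it is true, and exhibit a surface for each of the other $29$.

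\section{Further context}

\subsection{Earlier proofs}
For the lower bound, Jung and Reid construct a family of embedded surfaces and enlarge it using the extended Bianchi group. They show that many members are closed by means of a theorem of Bourgain and Lindenstrauss \cite{BL}, which rests on Burgess's estimate. For the upper bound they show that a binary Hermitian form has a small non-zero value, using a local case analysis and Iwaniec's bound for the Jacobsthal function \cite{Iw}, and then apply the class number formulas of James and Maclachlan \cite{JM}. Their remaining assertions use a classification due to Vulakh \cite{Vul}.

Lowry-Duda and Zubrilina \cite{LZ} determine, with computer assistance, all $41$ values of $d$ with $\cN(d)=0$. They also shorten the construction, remove the extended Bianchi group from the lower bound, and prove that $\cN(d)\geq d/80000$ for $d\geq 10^{100}$. Their character sum estimates come from a smoothed P\'olya--Vinogradov inequality, with inert and ramified primes treated separately.

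\subsection{The present proof}
We scale each Hermitian form so that its \emph{values}, rather than its coefficients, are coprime integers. The main point is that such a form, viewed from a suitable cusp, takes the value $\pm1$ (Lemma \ref{unit}). This one lemma replaces both \cite{JM} and \cite{Vul}. With the same scaling, one determinant replaces the local case analysis, and inclusion--exclusion suffices in place of \cite{Iw}. For the lower bound we replace \cite{BL} by Vinogradov's classical argument for the least non-residue, followed by Cauchy--Schwarz. This part is a short, non-explicit relative of the bound in \cite{LZ}, in which ramified primes need no separate count.

Several steps are not new, although we prove them all. The surfaces of \S\ref{lower}, the use of parabolic elements in Corollary \ref{para}, the character sum in Lemma \ref{count}, and the plan of combining a small value with a class count come from \cite{JR}. Corollary \ref{embed} and its use to distinguish surfaces are in \cite[Lemma 2.3 and Proposition 2.4]{LZ}. The congruence behind it is the easy half of the description of $\Gamma_d$ as a discriminant kernel \cite{KRW}. The lattice of forms that we use also underlies Martin's circle arrangements \cite{Ma}.

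\section{Preparation}

Let $\delta=-\Delta$ be the discriminant of $K$, so that $\Delta\in\{d,4d\}$, and let $\fd=\sqrt{\delta}\,\cO$ be the different. We have $\bar x\equiv x\pmod{\fd}$ for all $x\in\cO$. A \emph{norm} means a number $|x|^2$ with $x\in K^\times$; for example $d$, $\Delta$ and $\Delta/4$ are norms. We write $\omega(n)$ for the number of primes dividing $n$, and use freely that $C^{\omega(n)}\ll_{C,\epsilon}n^\epsilon$. Implied constants may depend on $\epsilon$, but never on $d$.

\subsection{Parametrization of the surfaces}
Write $A=(a,B,c)$ for the Hermitian matrix $\left(\begin{smallmatrix}a&B\\ \bar B&c\end{smallmatrix}\right)$. For a column vector $u=(x,y)$ and $g\in\SL(2,\mathbb{C})$, put
\[
Q_A(u)=u^*Au=a|x|^2+\Tr(B\bar xy)+c|y|^2,\qquad D(A)=|B|^2-ac,\qquad A[g]=g^*Ag.
\]
Then $D(A[g])=D(A)$. We call $A$ and $A[\gamma]$ \emph{equivalent} when $\gamma\in\SL(2,\cO)$. If $D(A)>0$, the circle $Q_A(z,1)=0$ bounds a plane in $\mathbb{H}^3$, whose image in $\Omega_d$ we denote by $S_A$.

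We use the standard description \cite[\S 9.6]{MR}: the closed immersed totally geodesic surfaces in $\Omega_d$ are exactly the $S_A$ for which $A$ has entries in $K$ and $D(A)$ is positive and not a norm. Completing the square shows that $Q_A$ then has no non-trivial zero in $K^2$.

Call $A$ \emph{integral} if $Q_A(\cO^2)\subset\Z$, that is, if $a,c\in\Z$ and $B\in\fd^{-1}$. Call it \emph{primitive} if these values generate $\Z$. Each closed totally geodesic surface comes from a primitive $A$, which is unique up to sign and equivalence. To an integral $A$ we attach the integer
\begin{equation}\label{r}
r(A)=\Delta D(A)=|\beta|^2-\Delta ac,\qquad\text{where }\beta=\sqrt\delta\,B\in\cO.
\end{equation}
If $A$ is integral and $\fb$ is a fractional ideal, then $\fb\bar\fb=N\fb\cdot\cO$ gives
\begin{equation}\label{divis}
Q_A(\fb\oplus\fb)\subset N\fb\cdot\Z.
\end{equation}

\subsection{Detecting intersection via the discriminant}

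\begin{lemma}\label{cross}
Let $D(A)>0$. Then $S_A$ is embedded if and only if no $A'$ equivalent to $A$ satisfies
\[
0<D(A'-A)<4D(A).
\]
\end{lemma}
\begin{proof}
On the real space of Hermitian matrices, $D$ is a quadratic form of signature $(3,1)$. In the resulting hyperboloid model of $\mathbb{H}^3$, the plane of $A$ is cut out by $A^\perp$. So the planes of $A$ and $A'$ are distinct and meet exactly when $A$ and $A'$ span a positive definite $2$-plane. The vectors $A'-A$ and $A'+A$ are orthogonal, so this says that $D$ is positive on both. Finally, $D(A'-A)+D(A'+A)=4D(A)$.
\end{proof}

\begin{corollary}\label{embed}
Let $A=(a,B,c)$ be integral. Then $B$ modulo $\cO$ depends only on the equivalence class of $A$. If $0<D(A)\leq 1/4$, then $S_A$ is embedded.
\end{corollary}
\begin{proof}
Let $\gamma=\left(\begin{smallmatrix}x&y\\z&w\end{smallmatrix}\right)\in\SL(2,\cO)$. Since $B\fd\subset\cO$ and $B+\bar B\in\Z$, the upper right entry of $A[\gamma]$ is
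\[
a\bar xy+B\bar xw+\bar B\bar zy+c\bar zw\equiv B(xw-zy)=B\pmod{\cO}.
\]
Thus $A[\gamma]-A$ has entries in $\cO$. Hence $D(A[\gamma]-A)$ is an integer, and cannot lie in $(0,4D(A))\subset(0,1)$.
\end{proof}

\begin{corollary}\label{para}
Suppose that $A$ is primitive and $S_A$ is closed and embedded. Let $\fa$ be an ideal, and let $u\in\fa\oplus\fa$ and $t\in\fa^{-2}$ be non-zero. Then $4D(A)\leq|t|^2Q_A(u)^2$.
\end{corollary}
\begin{proof}
Take $g\in\SL(2,K)$ with first column $u=(x,y)$, and let $T=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. Then
\[
\gamma=gTg^{-1}=\begin{pmatrix}1-txy&tx^2\\-ty^2&1+txy\end{pmatrix}\in\SL(2,\cO).
\]
The matrix $(A[\gamma]-A)[g]=A[g][T]-A[g]$ has first row $(0,tQ_A(u))$. So $D(A[\gamma]-A)=|t|^2Q_A(u)^2$, which is positive because $S_A$ is closed. Now apply Lemma \ref{cross}.
\end{proof}

\section{Number theoretic lemmas}

\subsection{On quadratic residues}
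We need two classical estimates \cite[Chapters 7 and 23]{Dav}. The P\'olya--Vinogradov inequality states that $\sum_{n\leq X}\chi(n)\ll\sqrt q\log q$ for every non-principal character $\chi$ modulo $q$. Mertens' theorem states that $\sum_{p\leq X}1/p-\log\log X$ converges as $X\to\infty$.

Let $P$ be the set of primes $p\leq d^{2/5}$ that are inert in $K$, and put $\sigma=\sum_{p\in P}1/p$.

\begin{lemma}\label{inert}
For all sufficiently large $d$ we have $\sigma>1/11$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the completely multiplicative function equal to $-1$ at inert primes and to $1$ at all other primes. If $n=kl$, where $k$ is composed of primes dividing $\Delta$ and $l$ is prime to $\Delta$, then $\lambda(n)$ is the Kronecker symbol $(\frac{\delta}{l})$. Put $X=d^{3/5}$. By Rankin's trick, the number of such $k\leq X$ is at most
\[
\sum_k(X/k)^\epsilon=X^\epsilon\prod_{p\mid\Delta}(1-p^{-\epsilon})^{-1}\ll d^{2\epsilon}.
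\]
Applying P\'olya--Vinogradov to the sum over $l$ for each $k$, we get $\sum_{n\leq X}\lambda(n)\ll d^{1/2+3\epsilon}=o(X)$. So $(\frac12+o(1))X$ integers $n\leq X$ have $\lambda(n)=-1$. Each has an inert prime factor, and therefore the sum of $1/p$ over inert $p\leq X$ is at least $\frac12-o(1)$. By Mertens' theorem, the primes in $(d^{2/5},X]$ contribute at most $\log\frac32+o(1)$. Since $\frac12-\log\frac32>\frac1{11}$, the lemma follows.
\end{proof}

Let $s_m$ be the least non-negative residue of $m^2$ modulo $d$, and let
\[
M=\{m\in\Z~:~0\leq m<d,\ 0<s_m<d/4\}.
\]

\begin{lemma}\label{count}
Uniformly in $k\geq1$, we have $\#\{m\in M: k\mid s_m\}=\frac{d}{4k}+O(d^{1/2+\epsilon})$.
\end{lemma}
\begin{proof}
An integer $s$ has $\sum_e(\frac se)$ square roots modulo $d$, where $e$ runs over the odd divisors of $d$. So the count equals
\[
\sum_e\Big(\frac ke\Big)\sum_{0<j<d/(4k)}\Big(\frac je\Big).
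\]
The term $e=1$ gives the main term, and P\'olya--Vinogradov bounds each of the others.
\end{proof}

\begin{theorem}\label{nonnorm}
For all sufficiently large $d$, there are $\gg d$ elements $m\in M$ for which $s_m$ is not a norm.
\end{theorem}
\begin{proof}
Let $\nu(m)$ be the number of $p\in P$ that divide $s_m$ exactly once. If $\nu(m)>0$, then $s_m$ is not a norm. By Lemmas \ref{inert} and \ref{count},
\[
\sum_{m\in M}\nu(m)=\frac d4\sum_{p\in P}\Big(\frac1p-\frac1{p^2}\Big)+O(d^{9/10+\epsilon})\gg\sigma d.
\]
Let $\nu_0(m)$ be the number of $p\in P$ with $p\leq d^{1/5}$ that divide $s_m$. Applying Lemma \ref{count} to the least common multiple of each pair of primes of $P$ below this bound gives
\[
\sum_{m\in M}\nu_0(m)^2\leq\frac d4(\sigma+\sigma^2)+O(d^{9/10+\epsilon}).
\]
As $s_m<d$ has at most four prime factors above $d^{1/5}$, we have $\nu\leq\nu_0+4$. Since $\sigma>1/11$, it follows that $\sum\nu(m)^2\ll\sigma^2d$. By Cauchy--Schwarz, the number of $m$ with $\nu(m)>0$ is $\gg(\sigma d)^2/(\sigma^2d)=d$.
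\end{proof}

\subsection{On binary Hermitian forms}
Here we quote two textbook theorems. Let $\Cl$ be the class group of $K$, and let $(\cdot,\cdot)_p$ be the Hilbert symbol, so that $(n,\delta)_p=1$ exactly when $n$ is a norm from $K\otimes\Q_p$.

\begin{theorem}[{\cite[p.~131]{Cas}}]\label{LG}
Let $Q$ be a non-degenerate indefinite integral quadratic form in at least four variables. A non-zero integer that is a value of $Q$ over every $\Z_p$ is a value of $Q$ over $\Z$.
\end{theorem}

\begin{theorem}[{Gauss; see \cite[Chapter 3, \S8]{BS}}]\label{genus}
The map $\fa\mapsto((N\fa,\delta)_p)_{p\mid\Delta}$ induces a bijection from $\Cl/\Cl^2$ onto the $2^{\omega(\Delta)-1}$ vectors of signs with product $1$.
\end{theorem}

Fix any set $\mathcal{R}$ of integral ideals, prime to $\Delta$, that represents each element of $\Cl/\Cl^2$ once.

In the rest of this section $A$ is primitive, $S_A$ is closed, and $Q=Q_A$. For each prime $p$, choose $u_p\in\cO^2$ such that $a_p=Q(u_p)$ is prime to $p$. For $t\in\cO\otimes\Z_p$ we have $Q(tu_p)=N(t)a_p$. Recall that $e\in\Z_p^\times$ is the norm of a unit of $\cO\otimes\Z_p$ whenever $(e,\delta)_p=1$, and that this always holds when $p\nmid\Delta$.

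\begin{lemma}\label{unit}
There are $\fa\in\mathcal{R}$ and $u\in\fa\oplus\fa$ with $Q(u)=\pm N\fa$.
\end{lemma}
\begin{proof}
Hilbert reciprocity gives $\prod_{p\mid\Delta}(-1,\delta)_p=-1$. So by Theorem \ref{genus} we can choose $\fa\in\mathcal{R}$ and $n=\pm N\fa$ with $(n,\delta)_p=(a_p,\delta)_p$ for all $p\mid\Delta$. For any prime $p$, let $\alpha_p$ generate $\fa\otimes\Z_p$. The unit $n/(a_pN(\alpha_p))$ is then the norm of a unit $t_p$, so that $Q(t_p\alpha_pu_p)=n$. Apply Theorem \ref{LG} to $Q$ on the rank four $\Z$-lattice $\fa\oplus\fa$.
\end{proof}

\begin{corollary}\label{classes}
For each $r$, at most $4^{\omega(\Delta)+1}$ closed surfaces $S_A$ have $A$ primitive and $r(A)=r$.
\end{corollary}
\begin{proof}
Take $\fa$ and $u$ from Lemma \ref{unit}, and change the sign of $A$ if necessary so that $Q(u)=N\fa$. By \eqref{divis} the coordinates of $u$ generate $\fa$. Hence there is $g\in\SL(2,K)$ with first column $u$ and second column $v\in\fa^{-1}\oplus\fa^{-1}$. If $g'\in\SL(2,K)$ also has its columns in $\fa\oplus\fa$ and $\fa^{-1}\oplus\fa^{-1}$, then $g'g^{-1}\in\SL(2,\cO)$. So the class of $A$ is determined by $\fa$ and
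\[
A[g]=(N\fa,\ B,\ Q(v)),\qquad B=u^*Av.
\]
Given $r$, it is therefore determined by $\fa$ and $B$.

Put $\fc=\bar\fa\fa^{-1}$, so that $\beta=\sqrt\delta\,B$ lies in $\fc$. Replacing $v$ by $v+tu$ with $t\in\fa^{-2}$ adds to $B$ the arbitrary element $tN\fa$ of $\fc$. Thus only the class of $\beta$ in $\fc/\fc\fd\cong\cO/\fd$ matters. By \eqref{divis}, $N\fa\cdot Q(v)$ is an integer, and so $|\beta|^2\equiv r\pmod\Delta$. Each odd prime ideal $\fp\mid\fd$ divides $\fd$ exactly once, and $\beta^2\equiv r\pmod\fp$ has at most two solutions. The even part of $\fd$ has norm at most $8$. This leaves at most $8\cdot2^{\omega(\Delta)}$ classes $\beta$ for each of the $2^{\omega(\Delta)-1}$ ideals $\fa$.
\end{proof}

\begin{lemma}\label{small}
Let $r=r(A)$, and let $f$ be the product of the odd primes $p\mid d$ with $p^2\mid r$. Then $Q$ takes a value $n$ on $\cO^2$ with $0<n\leq16f\,4^{\omega(r)}$.
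\end{lemma}
\begin{proof}
The conditions $n\equiv a_2\pmod 8$ and $n\equiv a_p\pmod p$ for $p\mid f$ define an invertible class modulo $8f$. By inclusion--exclusion, the number of its first $X$ positive members that are prime to $r$ is at least
\[
X\prod_{p\mid r,\ p\nmid2f}\Big(1-\frac1p\Big)-2^{\omega(r)}\geq 2^{-\omega(r)}X-2^{\omega(r)}.
\]
Taking $X=4^{\omega(r)}+1$, we find such a member $n$ of the required size. By Theorem \ref{LG} it remains to represent $n$ over each $\Z_p$.

If $p\mid2f$, then $n/a_p$ is the square of a unit. If $p\nmid n\Delta$, it is the norm of a unit. In both cases a multiple of $u_p$ represents $n$.

Any other prime $p$ is odd, and either $p\mid n$, so that $p\nmid r$, or $p\nmid n$ and $p^2\nmid r$. Write $A=(a,B,c)$ and $D=D(A)$, so that
\[
Q(x,y)=a|x+By/a|^2-(D/a)|y|^2.
\]
The norm form on $\cO$ has Hessian determinant $\Delta$, so $Q$ on $\cO^2$ has Hessian determinant $a^2\Delta\cdot(D/a)^2\Delta=r^2$. Hence $Q$ modulo $p$ has rank $4$ when $p\mid n$, and rank at least $2$ otherwise. Either way $Q\equiv n\pmod p$ has a non-singular solution, which lifts to $\Z_p$ by Hensel's lemma.
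\end{proof}

\section{The Bianchi groups I: The lower bound}\label{lower}

\begin{proof}[Proof of Theorem \ref{main}(1)]
For $m\in M$, consider the primitive matrix
\[
A_m=\big(1,\ m/\sqrt{-d},\ \lfloor m^2/d\rfloor\big),\qquad D(A_m)=s_m/d\in(0,1/4).
\]
Its surface is embedded by Corollary \ref{embed}. It is closed when $s_m$ is not a norm, which happens for $\gg d$ values of $m$ by Theorem \ref{nonnorm}. If $A_m$ and $A_{m'}$ give the same surface, then Corollary \ref{embed} shows that $(m\pm m')/\sqrt{-d}\in\cO$ for one choice of sign. Taking norms gives $m\equiv\mp m'\pmod d$, as $d$ is square-free. So each surface occurs at most twice.
\end{proof}

\section{The Bianchi groups II: Upper bounds}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $A$ be primitive, with $S_A$ closed and embedded, and take $r$, $f$ and $n$ from Lemma \ref{small}. Corollary \ref{para}, with $\fa=\cO$ and $t=1$, gives
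\[
r\leq\Delta n^2/4\ll df^2r^\epsilon.
\]
Since $f\leq d$, the case $\epsilon=1/4$ shows that $r\ll d^4$. Therefore the integer $r/f^2$ is $\ll d^{1+4\epsilon}$. As $f\mid d$, there are $\ll2^{\omega(d)}d^{1+4\epsilon}$ possible values of $r$. Each accounts for $\ll d^\epsilon$ surfaces by Corollary \ref{classes}.
\end{proof}

For many $d$, Corollary \ref{embed} has a converse.

\begin{proposition}\label{converse}
Suppose that $\Cl$ has no element of order $4$. If $A$ is primitive and $S_A$ is closed and embedded, then $r(A)<\Delta/4$.
\end{proposition}
\begin{proof}
By hypothesis $\Cl$ is the product of its $2$-torsion subgroup and a group of odd order. We may therefore choose $\mathcal{R}$ so that the square of each member is principal. Take $\fa$ and $u$ from Lemma \ref{unit}, and let $t$ generate $\fa^{-2}$. Then $|t|=1/N\fa$, and Corollary \ref{para} gives $4D(A)\leq1$. Equality is impossible because $1/4$ is a norm.
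\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Here $\Delta=d$ is prime, so $\Cl$ has odd order by Theorem \ref{genus}. Proposition \ref{converse} leaves fewer than $d/4$ values of $r$, and each gives at most $16$ surfaces by Corollary \ref{classes}.
\end{proof}

\subsection{Orbifolds with no closed embedded totally geodesic surface}
Define
\[
\cD=\{r\in\Z~:~0<r<\Delta/4,\ \ r\equiv|\beta|^2\ (\mathrm{mod}\ \Delta)\text{ for some }\beta\in\cO,\ \ r\text{ is not a norm}\}.
\]

\begin{corollary}\label{criterion}
If $\cD\neq\emptyset$, then $\cN(d)>0$. The converse holds if $\Cl$ has no element of order $4$.
\end{corollary}
\begin{proof}
Given $r$ and $\beta$, apply Corollary \ref{embed} to $(1,\beta/\sqrt\delta,(|\beta|^2-r)/\Delta)$, for which $D=r/\Delta$. The converse follows from \eqref{r} and Proposition \ref{converse}.
\end{proof}

The next lemma makes $\cD$ easy to compute by hand.

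\begin{lemma}\label{two}
Every $r\in\cD$ is a square modulo each odd prime dividing $d$, and is divisible by two distinct primes that do not split in $K$.
\end{lemma}
\begin{proof}
The first claim follows from $4|\beta|^2\equiv(\Tr\,\beta)^2\pmod\Delta$. Since $r$ is positive and not a norm, the Hasse norm theorem and Hilbert reciprocity give at least two primes $p$ with $(r,\delta)_p=-1$. Such a $p$ does not split. Suppose that $p\nmid r$. Then $p\mid\Delta$, and $e=|\beta|^2/r\in1+\Delta\Z_p$ has $(e,\delta)_p=-1$. But $e$ is a square unless $p=2$ and $d$ is odd, and in that case $e\equiv1\pmod 4$ gives $(e,-d)_2=1$. This contradiction shows that $p\mid r$.
\end{proof}

Theorem \ref{main}(4) is now a short calculation, which is carried out in the appendix.

\appendix
\section{Exceptional discriminants}

The set $\cE_1$ of \cite{JR} consists of
\begin{multline*}
\cE_0=\{1,2,3,5,6,7,11,15,19,23,31,35,47,51,59,71,79,87,119,131,\\
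143,159,167,191,215,231,239,287,311,359,479,551,671,719\}
\end{multline*}
together with the $29$ values of $d$ in the last table below.

\begin{proof}[Proof of Theorem \ref{main}(4)]
Let $d\in\cE_0$. We first note that $\Cl$ has no element of order $4$. The class number is odd when $\omega(\Delta)=1$. By the standard tables, it is $2$ for $d=5,6,15,35,51$, and it is $6$, $10$, $10$, $10$, $14$, $14$, $26$, $30$ for $d=87$, $119$, $143$, $159$, $215$, $287$, $551$, $671$ respectively. For the remaining value $d=231$ it is $12$, while $\Cl/\Cl^2$ has order $4$. By Corollary \ref{criterion} it now suffices to show that $\cD=\emptyset$, and we use Lemma \ref{two}.

For the ten values $d\leq23$ we have $\Delta/4\leq6$, so no $r<\Delta/4$ has two distinct prime factors. For the following eighteen values, the two smallest non-split primes $p_1,p_2$ satisfy $p_1p_2>\Delta/4=d/4$.
\[
\begin{array}{|c|ccccccccc|}
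\hline
d&31&35&47&59&71&79&119&131&143\\
p_1,p_2&3,11&2,5&5,11&2,11&7,11&3,7&7,11&2,17&5,11\\
\hline
d&167&191&215&239&311&359&479&551&719\\
p_1,p_2&5,13&7,11&5,13&7,13&11,17&7,13&13,17&11,13&11,17\\
\hline
\end{array}
\]
For the other six values we list, and exclude, every $r<d/4$ with two distinct non-split prime factors.
\[
\begin{array}{|c|c|c|l|}
\hline
d&\text{non-split }p<d/(4p_1)&r&\text{why }r\notin\cD\\
\hline
51&2,3&6,12&\text{non-squares modulo }17\\
87&3,5&15&\text{non-square modulo }29\\
159&3,11&33&\text{non-square modulo }53\\
231&3,7,11,17&21,51&\text{non-squares modulo }11\\
&&33&\text{non-square modulo }7\\
&&42&42=|(21+\sqrt{-231})/4|^2\\
287&5,7,11&35,55,70&\text{non-squares modulo }41\\
671&11,13&143&\text{non-square modulo }61\\
\hline
\end{array}
\]
Thus $\cN(d)=0$ for all $d\in\cE_0$.

For each $d\in\cE_1\setminus\cE_0$, the last table gives an element $\beta\in\cO$, the residue $r<\Delta/4$ of $|\beta|^2$ modulo $\Delta$, and a prime $p$ with $(r,-d)_p=-1$.
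\[
\begin{array}{|c|c|c|c||c|c|c|c||c|c|c|c|}
\hline
d&\beta&r&p&d&\beta&r&p&d&\beta&r&p\\
\hline
10&6+\sqrt{-10}&6&3&455&140&35&5&1599&42&165&11\\
21&9+\sqrt{-21}&18&3&519&114&21&7&2015&65&195&5\\
26&10+\sqrt{-26}&22&11&591&165&39&13&2415&51&186&3\\
30&12&24&3&615&285&45&3&2679&54&237&3\\
33&12&12&3&815&50&55&11&3135&57&114&3\\
42&14&28&7&935&440&55&5&3255&60&345&3\\
105&30&60&5&951&408&39&13&3471&60&129&3\\
195&15&30&3&1095&115&85&17&8151&93&498&3\\
255&75&15&3&1335&210&45&3&10335&102&69&3\\
335&150&55&11&1455&39&66&11&&&&\\
\hline
\end{array}
\]
In each case $r\in\cD$, so $\cN(d)>0$ by Corollary \ref{criterion}.
\end{proof}

\end{document}
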